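\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hol}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nor}[1]{\mathscr{N}(#1)}
\newcommand{\DN}[1]{\mathscr{DN}(#1)}
\newcommand{\dimh}{\dim_{\mathrm H}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Normality in different bases for Cantor series expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a bounded basic sequence. We determine all basic sequences $Q$ such that every $P$-distribution normal number is $Q$-distribution normal, and we show that for every other $Q$ the exceptions have full Hausdorff dimension. There are two conditions. The partial products of $Q$ must stay arithmetically close to those of $P$, and the Dirichlet series of the partial products must satisfy a linear relation with a cyclotomic leading coefficient, up to an error of zero entropy. This extends the Cassels--Schmidt theorem to Cantor series. In particular, we find all basic sequences whose distribution normal numbers are the normal numbers in base $b$, which answers a question of Airey and Mance.

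We also show that distribution normality for a bounded basic sequence is preserved by rational multiplication, or passes to all arithmetic progressions, exactly when the sequence is deterministic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Normal numbers}

Let $b\ge2$ be an integer. A real number is \emph{normal in base $b$} if, for every $k$, each block of $k$ digits has frequency $b^{-k}$ in its $b$-ary expansion. Write $\Nor b$ for the set of these numbers. D. D. Wall \cite{Wall} showed that $\Nor b$ consists of those $x$ for which $(b^nx)$ is uniformly distributed mod $1$, and that it is preserved by multiplication by non-zero rationals.

The comparison of different bases goes back to a question of H. Steinhaus. It was settled by J. W. S. Cassels \cite{Cassels} and W. M. Schmidt \cite{Schmidt}. For the dimension statement see A. D. Pollington \cite{Pollington}.

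\begin{thrm}[J. W. S. Cassels, W. M. Schmidt, A. D. Pollington]\label{t:CS}
If $b$ and $b'$ have a common power, then $\Nor b=\Nor{b'}$. Otherwise $\dimh(\Nor b\setminus\Nor{b'})=1$.
\end{thrm}

A second classical result has entropy in place of arithmetic. A sequence over a finite alphabet is \emph{completely deterministic} if every limit point of the empirical measures along its shift orbit has entropy zero. The following is proved in \cite{Kamae,Weiss}.

\begin{thrm}[T. Kamae, B. Weiss]\label{t:KW}
Selecting the digits in positions $k_1<k_2<\cdots$ preserves normality in base $b$ if and only if $k_n=O(n)$ and the indicator sequence of $\{k_n\}$ is completely deterministic.
\end{thrm}

For Cantor series these two theorems become parts of a single problem.

\subsection{Normality for Cantor series expansions}

A \emph{basic sequence} is a sequence $Q=(q_n)$ of integers $q_n\ge2$. It gives each real number a \emph{$Q$-Cantor series expansion}
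\[
x=E_0+\sum_{n\ge1}\frac{E_n}{q_1\cdots q_n},\qquad 0\le E_n<q_n\quad(n\ge1).
\]

\begin{defin}
A real number $x$ is \emph{$Q$-distribution normal} if $(q_1\cdots q_nx)_n$ is uniformly distributed mod $1$. The set of these numbers is $\DN Q$. If uniform distribution holds along every arithmetic progression of indices $n$, then $x$ is \emph{AP $Q$-distribution normal}. Finally, $x$ is \emph{$Q$-normal}, written $x\in\Nor Q$, if every block of digits whose expected count tends to infinity has a count asymptotic to that expectation.
\end{defin}

D. Airey and B. Mance showed that many of the equivalences known in base $b$ fail when $q_n\to\infty$. Normality of one order need not imply normality of lower orders \cite{AMorders}, and distribution normality does not pass to arithmetic progressions \cite{AMunexpected}. In \cite{AMperiodic} they extended the positive half of Theorem~\ref{t:CS}.

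\begin{thrm}[D. Airey and B. Mance]
If $Q$ is eventually periodic and $b$ is the product of the terms in a period, then $\Nor Q=\DN Q=\Nor b$.
\end{thrm}

They also showed that this can fail for sequences of powers of $b$. They then asked for which pairs $(P,Q)$ we have $\DN P=\DN Q$, and for which pairs $(Q,b)$ we have $\DN Q=\Nor b$, together with the same questions for $\Nor Q$ \cite[Problems 3.1 and 3.2]{AMperiodic}. The closest later work known to us is that of S. Farhangi and B. Mance \cite{FM} on \emph{dynamically generated} basic sequences, which are obtained by sampling a continuous function $f$ along a generic orbit.

\begin{thrm}[S. Farhangi and B. Mance]\label{t:FM}
Suppose that $Q$ is dynamically generated by an ergodic system of zero entropy and that $\log f$ is integrable. Then $\Nor Q=\DN Q$. If moreover every $q_n$ is a power of $b$, then both sets equal $\Nor b$.
\end{thrm}

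These are sufficient conditions. We give a necessary and sufficient one. For distribution normality it solves the second problem of Airey and Mance completely, and the first whenever one of the two sequences is bounded.

\subsection{Commensurability and determinism}

For basic sequences $P$ and $Q$ we always write
\[
a_n=p_1\cdots p_n,\quad b_n=q_1\cdots q_n,\quad A_P=\{a_n:n\ge1\},\quad A_Q=\{b_n:n\ge1\}.
\]

\begin{defin}
We write $Q\preceq P$ if for every $\epsilon>0$ there is a finite set $E\subset\Q_{>0}$ such that $\{n:b_n\notin E\cdot A_P\}$ has upper density less than $\epsilon$. If also $P\preceq Q$, then $P$ and $Q$ are \emph{commensurable}.
\end{defin}

\begin{defin}
The sequence $P$ is \emph{tame} if only finitely many primes divide its terms and $\log a_n=O(n)$. List the prime factors of $p_1$ in non-decreasing order, then those of $p_2$, and so on, to obtain $\ell_1,\ell_2,\dots$. Put $D_n=\ell_1\cdots\ell_n$ and $\iota_n=\one_{A_P}(D_n)$. We call $(\ell_n,\iota_n)_n$ the \emph{code} of $P$. A tame sequence is \emph{deterministic} if its code is completely deterministic.
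\end{defin}

The corresponding objects for $Q$ are $\ell'_n$, $D'_n$ and $\iota'_n$. Every bounded sequence is tame, and by Abramov's formula it is deterministic exactly when it is itself completely deterministic. If $P$ and $Q$ are bounded, then $Q\preceq P$ says that $D'_n/D_n$ lies in a finite set for all $n$ outside a set of arbitrarily small upper density. So $\preceq$ is symmetric on bounded sequences.

For $g\in\Q_{>0}$ put $[g]=g^{-s}$, and let $\deg g$ be the sum of the exponents in the prime factorization of $g$. Define the formal Dirichlet series
\[
\zeta_P=\sum_{n\ge1}[a_n],\qquad \zeta_Q=\sum_{n\ge1}[b_n].
\]
A \emph{Dirichlet polynomial} is a finite integer combination of the $[m]$ with $m\in\N$. A \emph{cyclotomic product} is a product $(1-[m_1])\cdots(1-[m_k])$ with $k\ge0$ and integers $m_i\ge2$. For a series $W=\sum_g W(g)[g]$, let $W_{(n,n']}$ be the part with $n<\deg g\le n'$. Two series have the same \emph{shape} if one is $[g]$ times the other for some $g\in\Q_{>0}$.

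\begin{defin}\label{d:det}
The series $W$ is \emph{deterministic} if, for every $\epsilon>0$ and all large $L$, some list of at most $e^{\epsilon L}$ shapes contains the shape of $W_{(n,n+L]}$ for all $n\in\N$ outside a set of upper density at most $\epsilon$.
\end{defin}

\subsection{Statement of results}

We begin with two special cases that need little notation.

\begin{thrm}\label{t:base}
Let $Q$ be any basic sequence and let $b\ge2$. Then $\DN Q=\Nor b$ if and only if $Q$ is tame, deterministic, and commensurable with $(b,b,\dots)$.
\end{thrm}

For example, this holds for $b=6$ and the Thue--Morse sequence on $\{2,3\}$.

Call a pair of tame sequences \emph{regular} if every finite word has a limiting frequency in $(\ell_n,\iota_n,\ell'_n,\iota'_n)_n$ and in $(\ell_n,\iota_n,\ell'_n,\iota'_n,D'_n/D_n)_n$.

\begin{thrm}\label{t:regular}
Let $(P,Q)$ be a regular pair of tame sequences.
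\begin{enumerate}
\item $\DN P\subseteq\DN Q$ if and only if $Q\preceq P$ and $\phi\zeta_Q-\psi\zeta_P$ is deterministic for some cyclotomic product $\phi$ and some Dirichlet polynomial $\psi$.
\item $\DN P=\DN Q$ if and only if $P$ and $Q$ are commensurable and $\phi\zeta_Q\pm\psi\zeta_P$ is deterministic for some sign and some cyclotomic products $\phi$ and $\psi$.
\end{enumerate}
\end{thrm}

Without regularity the relation may change with time. To express this, let $P$ and $Q$ be tame, and fix primes $\pi_1,\dots,\pi_r$ that include all those dividing their terms. Let $G$ be the multiplicative group they generate, $G^+=G\cap\N$, and $G_0=\{g\in G:\deg g=0\}$. Let $Y$ be the compact space of two-sided sequences
\[
y_n=(\ell_n,\iota_n,\ell'_n,\iota'_n,\omega_n),\qquad \omega_n=\omega_{n-1}\ell'_n/\ell_n,
\]
where $\ell_n,\ell'_n\in\{\pi_1,\dots,\pi_r\}$, $\iota_n,\iota'_n\in\{0,1\}$, and $\omega_n$ lies in the one-point compactification $G_0\cup\{\infty\}$. Let $S$ be the shift. For $y\in Y$ define $d_n\in G$ by $d_0=1$ and $d_n=\ell_nd_{n-1}$, and put
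\[
A=A(y)=\{d_n:\iota_n=1\},\qquad B=B(y)=\{\omega_nd_n:\iota'_n=1,\ \omega_n\ne\infty\}.
\]
Then $A(S^ny)=A(y)/d_n$ and $B(S^ny)=B(y)/d_n$. Write $\zeta_A=\sum_{g\in A}[g]$ and $\zeta_B=\sum_{g\in B}[g]$. The two codes and the ratios $\omega_n=D'_n/D_n$ define a point $y^*\in Y$, where $y^*_n=(\pi_1,0,\pi_1,0,1)$ for $n\le0$. It satisfies $A(y^*)=A_P$ and $B(y^*)=A_Q$.

\begin{defin}
A \emph{local statistic} of $(P,Q)$ is a measurable family $(\nu_t)_{0\le t\le1}$ of $S$-invariant probability measures on $Y$ such that, along some sequence $N\to\infty$,
\[
\frac1N\sum_{n=1}^Nf(n/N,S^ny^*)\to\int_0^1\!\!\int f(t,y)\,d\nu_t(y)\,dt\qquad\text{for all continuous }f.
\]
A series $W=W(y)$ is \emph{$\nu$-deterministic} if, for every $\epsilon>0$ and all large $L$, some list of at most $e^{\epsilon L}$ shapes contains the shape of $W_{(0,L]}$ with $\nu$-probability at least $1-\epsilon$. The measure $\nu$ is \emph{cyclotomic} if $\phi\zeta_B-\psi\zeta_A$ is $\nu$-deterministic for some cyclotomic product $\phi$ and some Dirichlet polynomial $\psi$, both supported in $G^+$.
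\end{defin}

By compactness and disintegration, every sequence $N\to\infty$ has a subsequence that defines a local statistic. Our main result is the following.

\begin{thrm}\label{t:main}
Let $P$ be tame and let $Q$ be any basic sequence. The following are equivalent.
\begin{enumerate}
\item $\DN P\subseteq\DN Q$.
\item $\dimh(\DN P\setminus\DN Q)<1$.
\item $Q$ is tame, $Q\preceq P$, and in every local statistic of $(P,Q)$ almost every $\nu_t$ is cyclotomic.
\end{enumerate}
\end{thrm}

The criterion simplifies when either sequence is deterministic.

\begin{cor}\label{c:det}
Let $P$ be tame.
\begin{enumerate}
\item If $Q$ is tame and deterministic, then $\DN P\subseteq\DN Q$ if and only if $Q\preceq P$.
\item If $P$ is deterministic, then $\DN P\subseteq\DN Q$ if and only if $Q$ is tame and deterministic and $Q\preceq P$.
\end{enumerate}
\end{cor}

Constant sequences give Theorem~\ref{t:CS}. The choice $p_n=b$ and $q_1\cdots q_n=b^{k_n}$ gives the version of Theorem~\ref{t:KW} in which one samples the orbit instead of the digits. Combining Theorems~\ref{t:FM} and~\ref{t:main} with Corollary~\ref{c:det} gives a statement about blocks of digits.

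\begin{cor}
Let $P$ and $Q$ be bounded and dynamically generated by ergodic systems of zero entropy. If they are commensurable, then $\Nor P=\Nor Q$. Otherwise $\Nor P\setminus\Nor Q$ and $\Nor Q\setminus\Nor P$ both have full Hausdorff dimension.
\end{cor}

Thus two Sturmian sequences on $\{2,3\}$ have the same normal numbers exactly when they have the same slope. Lastly, we determine when two familiar properties of base $b$ survive. Rational multiplication is also studied in \cite{FM} for dynamically generated sequences. The main point here is that determinism is necessary.

\begin{thrm}\label{t:AP}
Let $P$ be bounded and let $u/v$ be a positive rational that is not an integer. The following are equivalent.
\begin{enumerate}
\item $P$ is deterministic.
\item $(u/v)\DN P\subseteq\DN P$.
\item Every $P$-distribution normal number is AP $P$-distribution normal.
\end{enumerate}
\end{thrm}

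\section{Sketch of proof and general discussion}

This section is informal and is not used in the proofs. An example shows where the cyclotomic products come from. Let $Q$ be a non-deterministic sequence on $\{16,32\}$ and put
\[
P_1=(2,\,q_1/2,\,2,\,q_2/2,\dots),\qquad P_2=(2,\,4,\,q_1/8,\,2,\,4,\,q_2/8,\dots).
\]
The three sequences are commensurable. Let $\Theta(h)$ be the limit of $N^{-1}\sum_{n\le N}e^{2\pi ihb_nx}$ along a subsequence. If $x$ lies in $\DN{P_1}$ or $\DN{P_2}$, then $\Theta$ is the Fourier transform of an absolutely continuous measure, so $\Theta(h)\to0$. In the two cases we get, respectively,
\[
\Theta(h)+\Theta(2h)=0\qquad\text{and}\qquad\Theta(h)+\Theta(2h)+\Theta(8h)=0\qquad(h\in\N).
\]
The first recurrence has no non-zero solution tending to $0$, and $\DN{P_1}=\DN Q$. The second has the solution $\Theta(2^k)=z_0^k$, where $z_0\approx-0.68$ is a root of $1+z+z^3$. Our proof turns this solution into a set of full dimension in $\DN{P_2}\setminus\DN Q$.

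All our exceptional numbers are typical for Riesz products. These were used to prove Theorem~\ref{t:CS} by G. Brown, W. Moran and C. E. M. Pearce \cite{BMP1,BMP2}. When $Q\not\preceq P$, it is enough to bias those frequencies $b_n$ that are arithmetically far from $A_P$. A bound for unit equations controls the resonances, in the spirit of H. G. Senge and E. G. Straus \cite{SS}.

The hard case is $Q\preceq P$. Now a bias seen by $Q$ is liable to be seen by $P$, and infinitely many non-linear equations must hold to keep $x$ in $\DN P$. We take the coefficients of the Riesz product to be martingale differences read from the basic sequences. The past-to-future order then removes some of the non-linear terms, and divisibility removes the rest. The remaining equations are linear. By the Hahn--Banach theorem they have a solution visible to $Q$ unless $\zeta_B-c\zeta_A$ can be predicted from the past, for some holomorphic function $c$ on a polydisc. We show that $c$ may be taken to have integer coefficients and to be a quotient of Hardy class functions. The determinant method of R. Salem \cite{Salem} and D. G. Cantor \cite{DCantor} makes it rational, and a theorem of D. W. Boyd \cite{Boyd} makes its denominator cyclotomic. Related rationality criteria in several variables appear in \cite{BCNZ,Yu}.

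The converse is a hot spot argument in the tradition of I. I. Pyatetskii-Shapiro \cite{PS}; compare \cite{FM}. A deterministic series has too few shapes to correlate with an absolutely continuous distribution.

Some hypothesis on $P$ is needed. The numbers $a_n=2^{3^n}$ and $b_n=a_n+1$ are the partial products of two incommensurable basic sequences with the same distribution normal numbers. We do not treat pairs in which neither sequence is tame, and we treat $\Nor Q$ only through Theorem~\ref{t:FM}.

\section{Proof of results}

Throughout, $P$ is tame and $e(x)=e^{2\pi ix}$. We use the criterion of H. Davenport, P. Erd\H os and W. J. LeVeque \cite{DEL} in the following form \cite{Lyons}. If the random variables $X_n$ are uniformly bounded and
\begin{equation}\label{e:DEL}
\sum_N\frac1N\,\E\Big|\frac1N\sum_{n\le N}X_n\Big|^2<\infty,
\end{equation}
then $N^{-1}\sum_{n\le N}X_n\to0$ almost surely.

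For $0<\delta\le1/4$, let $\Gamma_\delta$ be the set of functions $\gamma:\Q_{>0}\to\mathbb C$ with $|\gamma|\le\delta$ such that any two points $\lambda<\lambda'$ of the support satisfy $\lambda'\ge4\lambda$. A number $h$ has at most one \emph{representation} as a finite sum $\sum\pm\lambda_i$ of distinct points of the support. If $h\ne0$, the largest point $\lambda$ that occurs satisfies
\begin{equation}\label{e:top}
\tfrac34|h|\le\lambda\le\tfrac32|h|.
\end{equation}
Let $R_h(\gamma)$ be the product of the $\gamma(\lambda_i)$, conjugated where the sign is negative. Let $R_h(\gamma)=0$ if there is no representation. If $\gamma$ is supported in $\N$, then the Riesz product
\[
d\mu_\gamma=\prod_\lambda\big(1+2\re(\gamma(\lambda)e(-\lambda x))\big)\,dx
\]
is a probability measure on $\mathbb R/\Z$, and $\int e(hx)\,d\mu_\gamma=R_h(\gamma)$ for $h\in\Z$.

\begin{lem}\label{l:dim}
A Borel set of full $\mu_\gamma$-measure has Hausdorff dimension at least $1-2\delta$.
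\end{lem}

\begin{proof}
Let $I$ be an interval. The product of the factors with $\lambda\le2/|I|$ is at most $(1+2\delta)^{1+\log_4(2/|I|)}\ll|I|^{-2\delta}$. The other factors form a probability measure whose Fourier coefficients vanish for $0<|h|\le1/|I|$. Integrating a Fej\'er kernel shows that this measure gives $I$ mass $O(|I|)$. So $\mu_\gamma(I)\ll|I|^{1-2\delta}$, and the mass distribution principle applies.
\end{proof}

We need the following bound from \cite{AV}.

\begin{thrm}[F. Amoroso and E. Viada]\label{t:AV}
In a subgroup of $(\mathbb C^*)^n$ of rank $\varrho$, the equation $x_1+\dots+x_n=1$ has at most $(8n)^{4n^4(n+\varrho+1)}$ solutions without a vanishing subsum.
\end{thrm}

\begin{lem}\label{l:unit}
Let $G$ be generated by finitely many primes. There are finite sets $E_s\subset G$, $s\ge1$, such that the following hold for every $\gamma\in\Gamma_\delta$ supported in $G$.
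\begin{enumerate}
\item $|R_g(\gamma)-R_g(\gamma\one_{gE_s})|\le4^{-s}$ for $g\in G$. In particular $R_g(\gamma)$ is uniformly continuous in $\gamma$ for the product topology.
\item If $\gamma$ is supported in $G^+$ and $g_1,g_2,\dots\in G^+$ are distinct, then for $\mu_\gamma$-almost every $x$ we have $\sum_{n\le N}(e(g_nx)-R_{g_n}(\gamma))=o(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the relations $\sum\pm g_i=0$ with at most $s+2$ terms $g_i\in G$ and no vanishing proper subsum. Let $E_s$ be the set of all ratios $g_i/g_j$ in these relations. Theorem~\ref{t:AV} gives $|E_s|\le\exp(Cs^6)$. No non-empty signed sum of distinct points of the support vanishes. Hence a representation of $g$ with at most $s$ terms gives such a relation, and all its terms lie in $gE_s$. This proves the estimate in (1). Continuity follows because $R_g(\gamma\one_{gE_s})$ is a polynomial in finitely many values of $\gamma$ and $\bar\gamma$.

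Next suppose that $g/g'\notin E_sE_s$. We claim that
\[
|R_{g-g'}-R_g\overline{R_{g'}}|\le2\cdot4^{-s}.
\]
If $g$ and $g'$ both have representations with at most $s$ terms, these are disjoint and the left side is $0$. If $g-g'$ has such a representation, the resulting relation has a vanishing proper subsum. This subsum must separate $g$ from $g'$, so we are in the previous case. Otherwise both terms have modulus at most $4^{-s}$.

So the mean square of the average in (2) is $O(|E_s|^2/N+4^{-s})$. With $s=\lfloor(\log N)^{1/7}\rfloor$ this gives \eqref{e:DEL}.
\end{proof}

When we apply this lemma to multiples of a fixed $h\in\N$, we first add the prime factors of $h$ to the generators.

\begin{lem}\label{l:comm}
If $\dimh(\DN P\setminus\DN Q)<1$, then $Q$ is tame and $Q\preceq P$.
\end{lem}

\begin{proof}
Let $M\subset\N$ have positive upper density and contain no two consecutive integers. Put $\Lambda=\{b_m:m\in M\}$ and $\gamma=\delta\one_\Lambda$. By \eqref{e:top}, $R_{b_m}=\gamma(b_m)$, and $R_{b_m-b_{m'}}=\gamma(b_m)\gamma(b_{m'})$ for $m\ge m'+2$. So \eqref{e:DEL} applies to $e(b_mx)-\gamma(b_m)$, and $\mu_\gamma(\DN Q)=0$. Suppose that the conclusion fails. By Lemma~\ref{l:dim}, it suffices to choose $M$ so that $\mu_\gamma(\DN P)=1$ for every $\delta$. In the first two cases below, $M$ is the set of even numbers in $\bigcup_j(N_j,2N_j]$, where $N_{j+1}>2N_j$.

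\emph{Case 1: $(\log b_m)/m$ is unbounded.} Choose $N_j$ with $\log b_{N_j}\ge jN_j$. Then $|\Lambda\cap[1,X]|=o(\log X)$. Fix $h\in\N$. As $\log a_n=O(n)$, the interval $[ha_n/4,2ha_n]$ misses $\Lambda$ for a set of $n$ of density one. By \eqref{e:top} the functions $e(ha_nx)$ for these $n$ are orthonormal in $L^2(\mu_\gamma)$, and \eqref{e:DEL} applies to them.

\emph{Case 2: $\log b_m=O(m)$, and infinitely many primes divide the terms of $Q$.} Put $N_0=0$. The points of $\Lambda$ that precede the $j$th block have at most $K_j=3^{N_{j-1}}$ signed sums. Choose $N_j$ so that $b_{N_j}$ has a prime factor $\pi$ that divides no $p_n$ and satisfies $\log\pi\ge2^jK_j$. Note that $\log\pi\ll N_j$.

Fix $h$ and let $j$ be large, so that $\pi\nmid h$. Suppose that $n'<n$ and that $h(a_n-a_{n'})$ has a representation whose largest term is in the $j$th block. Then $n\asymp N_j$, and for given $n$ the number $a_{n'}$ lies in one of $K_j$ classes mod $\pi$. Two distinct elements of $A_P$ in one class have ratio greater than $\pi$. So each class contains $O(N_j/\log\pi)$ of the $a_{n'}$. It follows that
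\[
\sum_{n'<n}n^{-2}|R_{h(a_n-a_{n'})}|\ll_h1+\sum_j2^{-j}<\infty,
\]
which gives \eqref{e:DEL} for $e(ha_nx)$.

\emph{Case 3: $Q$ is tame and $Q\not\preceq P$.} A diagonal argument gives a set $M$ of positive upper density such that $\Lambda\cap(E\cdot A_P)$ is finite for every finite $E$. Passing to a subset, we may assume that all elements of $M$ have the same parity. Lemma~\ref{l:unit}(1) gives $R_{ha_n}\to0$ for each $h$, and Lemma~\ref{l:unit}(2) finishes the proof.
\end{proof}

From now on $Q$ is also tame. Nothing up to the end of the proof of Theorem~\ref{t:main} depends on the order in which the prime factors of a term are listed in the codes.

If $Q\preceq P$, then almost every $\nu_t$ in a local statistic has the following property:
\begin{equation}\label{e:tight}
\text{almost surely, if some }\iota'_n=1,\text{ then }\omega_0\ne\infty\text{ and }A\ne\emptyset.
\end{equation}
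Indeed, for finite $E\subset G$ the set $\{\iota'_0=1,\ \omega_0\notin E\cdot A\}$ is clopen, and its measure under $\int\nu_t\,dt$ is arbitrarily small for suitable $E$. Invariance then gives \eqref{e:tight}.

Put $z_i=[\pi_i]$, so that each $[g]$ with $g\in G$ is a Laurent monomial in $z=(z_1,\dots,z_r)$. Let $\Hol$ be the space of holomorphic functions on the open unit polydisc, with the topology of locally uniform convergence. Let $\F_n$ be the $\sigma$-algebra generated by the $y_m$ with $m\le n$. The functions $\one_A(g)$ and $\one_B(g)$ are continuous on $Y$ and $\F_{\max(0,\deg g)}$-measurable.

Let $\nu$ be an invariant probability measure on $Y$. A \emph{test function} is a real function $F$ with $|F|\le1$ and $\E(F\mid\F_0)=0$ that is $\F_L$-measurable for some $L\ge1$ and vanishes outside $\{\omega_0=\omega\}$ for some $\omega=\omega(F)\in G_0\cup\{\infty\}$. Define $\alpha_F=\sum\alpha_F(g)[g]$ and $\beta_F=\sum\beta_F(g)[g]$ by
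\[
\alpha_F(g)=\E\big(F\one_A(g)\big),\qquad\beta_F(g)=\E\big(F\one_B(g)\big).
\]
These coefficients vanish when $\deg g\le0$, and those of each degree have absolute sum at most $1$. The series $\alpha_F$ is supported in $G^+$. The series $\beta_F$ is supported in $\omega G^+$, which we take to be empty if $\omega=\infty$. Thus $\alpha_F\in\Hol$, and $[1/\omega]\beta_F\in\Hol$ for finite $\omega$.

\begin{defin}
A \emph{multiplier} for $\nu$ is a function $c\in\Hol$ such that $\beta_F=c\alpha_F$ for every test function $F$.
\end{defin}

We now describe the Riesz products that we use when there is no multiplier. A \emph{$\delta$-scheme} consists of a finite set of \emph{types} $\tau$, elements $k_\tau\in G$, continuous functions $f_\tau:Y\to\mathbb C$ with $|f_\tau|\le\delta$, and a stationary random sequence $\sigma=(\sigma_n)_{n\in\Z}$ whose terms are types or blanks. If $\sigma_n=\tau$, we say that there is a \emph{mark} at time $n$ with \emph{frequency} $k_\tau d_n(y)$ and \emph{amplitude} $f_\tau(S^ny)$. We require that, for all $y$,
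\begin{itemize}
\item the frequency of each mark is at least four times that of the previous one;
\item $k_\tau\in G^+\cup\omega_0G^+$ whenever $f_\tau(y)\ne0$.
\end{itemize}
Let $\gamma_{y,\sigma}\in\Gamma_\delta$ send each frequency to its amplitude and vanish elsewhere. Then $\gamma_{S^ny,S^n\sigma}(g)=\gamma_{y,\sigma}(gd_n)$. Define
\[
\Phi_h(y)=\iota_0\,\E_\sigma R_h(\gamma_{y,\sigma}),\qquad
\Psi(y)=\re\sum_\tau\mathbb P(\sigma_0=\tau)f_\tau(y)\one_B(k_\tau).
\]
These functions are continuous, the first by Lemma~\ref{l:unit}(1).

\begin{lem}\label{l:scheme}
If $\nu$ has no multiplier, then there is $\eta>0$ such that for every $\delta\le1/4$ and every $K\in\N$ some $\delta$-scheme satisfies
\begin{equation}\label{e:scheme}
\Big|\int\Phi_h\,d\nu\Big|<\frac1K\quad(1\le h\le K),\qquad\int\Psi\,d\nu>\delta\eta.
\end{equation}
\end{lem}

\begin{proof}
There are test functions $F_1,F_2$ such that $(\beta_1,\beta_2)\notin\Hol\cdot(\alpha_1,\alpha_2)$, where $\alpha_j=\alpha_{F_j}$ and $\beta_j=\beta_{F_j}$. Otherwise $\beta_F/\alpha_F$ would be a multiplier for any $F$ with $\alpha_F\ne0$, and $0$ would be one if there is no such $F$. Let both functions be $\F_L$-measurable. Choose $v\in G^+$ with $v\,\omega(F_j)\in G^+$ whenever $\omega(F_j)$ is finite.

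The subspace $\Hol\cdot([v]\alpha_1,[v]\alpha_2)$ of $\Hol^2$ is closed. Indeed, if $\alpha\not\equiv0$ and $f_n\alpha$ converges in $\Hol$, then so does $f_n$, by the maximum principle on small parallel discs whose boundaries avoid the zeros of $\alpha$. By the Hahn--Banach theorem there is a continuous functional $(\mathcal L_1,\mathcal L_2)$ that vanishes on this subspace and equals $1$ at $([v]\beta_1,[v]\beta_2)$. Put $u_j(k)=\mathcal L_j([vk])$ for $k\in G^+\cup\omega(F_j)G^+$, and $u_j(k)=0$ for all other $k\in\Q_{>0}$. By continuity $u_j(k)$ decays exponentially in $\deg k$, and
\begin{equation}\label{e:dual}
\sum_{j,g}\alpha_j(g)u_j(hg)=0\quad(h\in\N),\qquad\sum_{j,g}\beta_j(g)u_j(g)=1.
\end{equation}

We first allow infinitely many types and discontinuous amplitudes. The types are the pairs $\tau=(j,k)$ with $u_j(k)\ne0$, and we set
\[
k_\tau=k,\qquad f_\tau=\delta F_j\,u_j(k)/|u_j(k)|.
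\]
Let successive marks have independent types with probabilities proportional to $|u_j(k)|$. Let a mark of type $(j,k)$ be followed by the next one after $L+\lceil\log_2(4vk)\rceil$ steps. The mean gap is finite, so this renewal process has a stationary version $\sigma$. It satisfies $\mathbb P(\sigma_0=(j,k))=\kappa|u_j(k)|$ for a constant $\kappa>0$ that does not depend on $\delta$. Since $d_{n+1}\ge2d_n$ and every $k_\tau\ge1/v$, successive frequencies have ratio at least $4$. By \eqref{e:dual}, $\int\Psi\,d\nu=\delta\kappa$.

We claim that $\int\Phi_h\,d\nu=0$ for every $h\in\N$. Fix $\sigma$. Then $\iota_0R_h(\gamma_{y,\sigma})$ is a sum over finite sets of marks, at times $n_1<\dots<n_s$, and over choices of signs. Each term is the product of $\iota_0$, the amplitudes or their conjugates, and the indicator of the event
\begin{equation}\label{e:event}
h=\pm k_1d_{n_1}\pm\dots\pm k_sd_{n_s}.
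\end{equation}
These events are disjoint, so we may integrate term by term. Suppose that $s\ge2$.

If $n_s\ge0$, every factor but the last amplitude is $\F_{n_s}$-measurable, and the last amplitude has conditional mean zero given $\F_{n_s}$. So the term has integral $0$.

If $n_s<0$, then $vh$ and all the $vk_id_{n_i}$ with $i\ge2$ are integer multiples of $d_{n_2}$. So \eqref{e:event} forces the integer $d_{n_2}/d_{n_1}$ to divide $vk_1$. But $d_{n_2}/d_{n_1}\ge4vk_1$, so the event is empty.

Only the terms with $s=1$ remain. Averaging over $\sigma$ and using the invariance of $\nu$, we obtain
\[
\int\Phi_h\,d\nu=\delta\kappa\sum_{j,k}u_j(k)\sum_{n\in\Z}\int\iota_0\,F_j(S^ny)\,\one_{\{kd_n=h\}}\,d\nu
=\delta\kappa\sum_{j,k}u_j(k)\,\alpha_j(k/h).
\]
This is $0$ by \eqref{e:dual}, which proves the claim.

Finally, turn all but finitely many types into blanks. Replace $F_j$ by a continuous function of modulus at most $1$ that is close to it in $L^1(\nu)$ and, if $\omega(F_j)$ is finite, vanishes outside the clopen set $\{\omega_0=\omega(F_j)\}$. This gives a scheme. Let $f'_\tau$ be its amplitudes, with $f'_\tau=0$ for the discarded types. A mark of type $\tau$ can have frequency $g$ only at time $\deg(g/k_\tau)$. So the mean absolute change in each value $\gamma_{y,\sigma}(g)$, and in $\Psi$, is at most
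\[
\sum_\tau\mathbb P(\sigma_0=\tau)\,\|f_\tau-f'_\tau\|_{L^1(\nu)},
\]
which can be made as small as we please. Lemma~\ref{l:unit}(1) now gives \eqref{e:scheme} with $\eta=\kappa/2$.
\end{proof}

\begin{lem}\label{l:realize}
If $\dimh(\DN P\setminus\DN Q)<1$, then in every local statistic almost every $\nu_t$ has a multiplier.
\end{lem}

\begin{proof}
Suppose not. Then there are $\eta,\theta>0$ such that Lemma~\ref{l:scheme} holds for $\nu_t$, with this $\eta$, on a set of $t\in(2\theta,1)$ of outer measure greater than $2\theta$. Fix a positive $\delta<\min(1/4,\eta\theta/4)$. We construct $\gamma\in\Gamma_\delta$ in stages $K=1,2,\dots$.

Fix $K$. For each scheme, \eqref{e:scheme} defines an open set of probability measures on $Y$. By the Lindel\"of property, finitely many of these open sets together contain $\nu_t$ for a set of $t\in(2\theta,1)$ of measure greater than $2\theta$. Cut $(0,1]$ into $J$ equal intervals. If $J$ is large, Lebesgue's differentiation theorem gives at least $\theta J$ intervals inside $(\theta,1]$ on each of which the average of $\nu_t$ lies in one of these open sets. Let $N$ be a large term of the sequence that defines $(\nu_t)$. Dilating by $N$, we get at least $\theta J$ intervals $I$ of integers in $(\theta N,N]$, each with a scheme such that
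\[
\Big|\sum_{n\in I}\Phi_h(S^ny^*)\Big|<\frac{|I|}K\quad(h\le K),\qquad\sum_{n\in I}\Psi(S^ny^*)>\delta\eta|I|.
\]
Sample the sequences $\sigma^I$ of these schemes independently, and put $\gamma^I=\gamma_{y^*,\sigma^I}$. Let
\[
Z_{I,h}=\sum_{n\in I}\iota_nR_{hD_n}(\gamma^I).
\]
Let $Z_I$ be the real part of the total amplitude of those marks of $\sigma^I$ that have time in $I$ and frequency in $A_Q$. The expectations of $Z_{I,h}$ and $Z_I$ are the sums of $\Phi_h$ and $\Psi$ above. The variables are bounded by $2N/J$ and are independent for different $I$. Take $J\ge2K$ large in terms of $K,\delta,\eta,\theta$, before choosing $N$. By Kolmogorov's maximal inequality there is an outcome for which
\begin{equation}\label{e:outcome}
\Big|\sum_{I\subset[1,M]}Z_{I,h}\Big|\le\frac{2N}K\quad(h\le K,\ M\ge1),\qquad\sum_IZ_I\ge\frac{\delta\eta\theta N}2.
\end{equation}

From each $\sigma^I$ keep the marks whose times lie in $I$ at distance more than $\sqrt N$ from its ends. Let $\gamma$ be formed from the marks kept at all stages, where $N=N_K$ increases very rapidly. Each stage uses finitely many $k_\tau$, fixed before $N_K$ is chosen. So we may arrange that $\gamma\in\Gamma_\delta$, that $|\deg k_\tau|\le\sqrt{N_K}/2$ at stage $K$, and that $N_{K-1}+J\sqrt{N_K}\le\theta N_K/K$. The second requirement on schemes shows that $\gamma$ is supported in $G^+$.

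If $n\in I$ is more than $2\sqrt N$ from the ends of $I$, then $\gamma$ and $\gamma^I$ agree at all $g$ with $|\deg g-n|\le\sqrt N/2$. By Lemma~\ref{l:unit}(1) and \eqref{e:outcome}, we may therefore also arrange that, for $h\le K$ and all $M$, the sum of $\iota_nR_{hD_n}(\gamma)$ over the $n\le M$ in the intervals of stage $K$ has modulus at most $4N_K/K$. This sum is empty unless $M>\theta N_K$. Outside the chosen intervals, $R_{hD_n}(\gamma)\to0$ by the same lemma. Hence
\[
\sum_{n\le M}\iota_nR_{hD_n}(\gamma)=o(M)\qquad(h\in\N).
\]
Since $\deg a_n=O(n)$, Lemma~\ref{l:unit}(2) gives $\mu_\gamma(\DN P)=1$.

On the other hand, $|R_g(\gamma)-\gamma(g)|\le\delta^2$ for all $g>0$, so \eqref{e:outcome} gives
\[
\re\sum_{\deg b_m\le N_K}R_{b_m}(\gamma)\ge\Big(\frac{\delta\eta\theta}2-\delta^2-o(1)\Big)N_K.
\]
The sum has at most $N_K$ terms, so $\mu_\gamma(\DN Q)=0$ by Lemma~\ref{l:unit}(2). As $\delta$ can be arbitrarily small, Lemma~\ref{l:dim} gives a contradiction.
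\end{proof}

Our next task is to identify the multipliers. Let $\mathbb T^r$ be the unit torus in $\mathbb C^r$, with Haar measure. For a non-zero polynomial $f$, the function $\log|f|$ is integrable on $\mathbb T^r$. The integral is non-negative if $f$ has integer coefficients. The case of equality is described in \cite{Boyd}.

\begin{thrm}[D. W. Boyd]\label{t:Boyd}
If $f\in\Z[z]$ and $\int_{\mathbb T^r}\log|f|=0$, then up to a sign and a Laurent monomial, $f$ is a product of cyclotomic polynomials evaluated at non-constant Laurent monomials.
\end{thrm}

\begin{lem}\label{l:rational}
Let $c,\alpha\in\Hol$, where $c$ has integer Taylor coefficients and $\alpha\not\equiv0$. Suppose that for every $\chi\in\mathbb T^r$ the functions $w\mapsto\alpha(w\chi)$ and $w\mapsto(c\alpha)(w\chi)$ have norm at most $C$ in the Hardy space $H^2$ of the disc. Then $\phi c\in\Z[z]$ for some cyclotomic product $\phi$ supported in $G^+$.
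\end{lem}

\begin{proof}
Let $c_n$ be the homogeneous part of $c$ of degree $n$, and put
\[
\Delta_n=\det(c_{i+j+1})_{0\le i,j<n}\in\Z[z].
\]
Let $\alpha_m$ be the lowest non-zero homogeneous part of $\alpha$. Fix $\chi$ with $\alpha_m(\chi)\ne0$ and put $f(w)=c(w\chi)$. Let $\Omega$ be an outer function with boundary modulus $1+|\alpha(w\chi)|+|(c\alpha)(w\chi)|$, so that $|\Omega(0)|\le1+2C$. Then $q=w^{-m}\alpha(w\chi)/\Omega$ and $p=qf$ are holomorphic and bounded by $1$ in the disc, and $|q(0)|\ge|\alpha_m(\chi)|/(1+2C)$. We have
\[
q(w)q(w')\frac{f(w)-f(w')}{w-w'}=q(w')\frac{p(w)-p(w')}{w-w'}-p(w')\frac{q(w)-q(w')}{w-w'}.
\]
Consider the matrix of the coefficients of $w^iw'^j$ for $0\le i,j<n$. By the left side, its determinant is $q(0)^{2n}\Delta_n(\chi)$. By the right side, its $i$th row has Euclidean norm at most
\[
\epsilon_i=\Big(\sum_{k>i}|\hat p(k)|^2\Big)^{1/2}+\Big(\sum_{k>i}|\hat q(k)|^2\Big)^{1/2},
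\]
where hats denote Taylor coefficients. Here $\epsilon_i\le2$ and $\epsilon_i\to0$. By Hadamard's inequality, $n^{-1}\log|\Delta_n(\chi)|$ tends to $-\infty$ and is bounded above by the integrable function $\log2+2\log((1+2C)/|\alpha_m(\chi)|)$. By Fatou's lemma its integral is negative for all large $n$, which forces $\Delta_n=0$. By Kronecker's criterion over the field $\Q(z)$, the series $c(wz)=\sum c_nw^n$ is a rational function of $w$.

Write $c(wz)=\tilde\psi/\tilde\phi$ with $\tilde\psi,\tilde\phi$ coprime in $\Z[z][w]$. Then $\tilde\phi$ is primitive over $\Z[z]$, since any factor of its content would also divide $\tilde\psi$. There are $U,V\in\Z[z][w]$ and a non-zero $\varrho\in\Z[z]$ with
\begin{equation}\label{e:bezout}
\varrho=U\tilde\phi+V\tilde\psi=\tilde\phi\cdot(U+Vc(wz)).
\end{equation}
By Gauss's lemma for power series, $\varrho$ divides $U+Vc(wz)$. So $\tilde\phi$ is a unit of $\Z[z][[w]]$, and we may assume that $\tilde\phi=1$ at $w=0$. This normalized reduced form is unique, hence invariant under $(w,z)\mapsto(w/2,2z)$. Therefore $\tilde\phi=\phi_0(wz)$ for some $\phi_0\in\Z[z]$ with $\phi_0(0)=1$ and $\phi_0c\in\Z[z]$.

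By \eqref{e:bezout}, for almost every $\chi$ the polynomial $\phi_0(w\chi)$ has no zero with $|w|<1$. Jensen's formula gives $\int\log|\phi_0|=0$. By Theorem~\ref{t:Boyd}, $\phi_0$ is, up to sign, a product of cyclotomic polynomials in various $[g]$, each cleared of its denominator. Such a factor vanishes at $0$ unless $g$ or $1/g$ is an integer. Hence $\phi_0$ divides a cyclotomic product in $\Z[z]$.
\end{proof}

Write $y_m^n=(y_m,\dots,y_n)$ and let $H$ denote Shannon entropy. The symbol $y_1$ is determined by $y_0$ and its own first four coordinates, which take finitely many values. So the chain rule and martingale convergence give, for any invariant $\nu$ and any fixed $C\ge0$,
\begin{equation}\label{e:entropy}
H(y_1^L\mid y_{-C}^0)=L\,H(y_1\mid\F_0)+o(L)=H(y_1^L\mid\F_0)+o(L).
\end{equation}
We also use the following observation.
\begin{itemize}
\item[$(*)$] If $U$ and $V_L$ take countably many values and $H(V_L\mid U)=o(L)$, then for each $\epsilon>0$ and all large $L$, some set of at most $e^{\epsilon L}$ values contains $V_L$ with probability at least $1-\epsilon$.
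\end{itemize}
To see this, restrict $U$ to a large finite set and apply Markov's inequality to the conditional information of $V_L$ given $U$.

\begin{lem}\label{l:cyclo}
Let $c$ be a multiplier for $\nu$.
\begin{enumerate}
\item If $\phi$ and $\psi=c\phi$ lie in $\Z[z]$, then $\phi\zeta_B-\psi\zeta_A$ is $\nu$-deterministic.
\item If some $\alpha_F\ne0$, then $\phi c\in\Z[z]$ for some cyclotomic product $\phi\in\Z[z]$.
\end{enumerate}
In particular, $\nu$ is cyclotomic.
\end{lem}

\begin{proof}
Let a superscript $+$ denote the part of positive degree. Each coefficient of $\zeta_B^+-c\zeta_A^+$ is bounded, is $\F_L$-measurable for some $L$, and is orthogonal to every test function. Its real and imaginary parts $V$ are therefore $\F_0$-measurable, as one sees by testing against multiples of $\one_{\{\omega_0=\omega\}}(V-\E(V\mid\F_0))$.

It follows that the series $W=\phi\zeta_B-\psi\zeta_A$ in (1) is $\F_0$-measurable. Also $W_{(0,L]}$ is a function of $y_{-C}^L$, where $C$ bounds the degrees of $\phi$ and $\psi$. By \eqref{e:entropy},
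\[
H(W_{(0,L]}\mid y_{-C}^0)\le H(y_1^L\mid y_{-C}^0)-H(y_1^L\mid\F_0)=o(L),
\]
and (1) follows from $(*)$.

Let $y$ and $\tilde y$ have the same past and be conditionally independent given $\F_0$, each with law $\nu$. By the first paragraph, almost surely
\begin{equation}\label{e:futures}
\zeta_{B(y)}^+-\zeta_{B(\tilde y)}^+=c\,\big(\zeta_{A(y)}^+-\zeta_{A(\tilde y)}^+\big).
\end{equation}
Suppose that $\alpha_F\ne0$. Then $A$ is not $\F_0$-measurable, so \eqref{e:futures} holds for some pair with $A(y)\ne A(\tilde y)$. Let $g_0\in G^+$ be the least element of the symmetric difference, and write $c=\sum_{k\in G^+}c^{(k)}[k]$. The coefficient of $[g_0k]$ on the right of \eqref{e:futures} is $\pm c^{(k)}$ plus an integer combination of the $c^{(k')}$ with $k'<k$. By induction every $c^{(k)}$ is an integer.

Let $F$ be $\F_L$-measurable and let $\chi\in\mathbb T^r$. Write $\chi(g)$ for the value of $[g]$ at $\chi$, and put $\chi(\infty)=0$. Set $F^{(n)}=F(S^{-n}y)\overline{\chi(d_{-n})}$. By invariance, the coefficients of $w^n$ in $\alpha_F(w\chi)$ and $\beta_F(w\chi)$ are
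\[
\E\big(\iota_0F^{(n)}\big)\qquad\text{and}\qquad\E\big(\iota'_0\chi(\omega_0)F^{(n)}\big).
\]
If $n'\ge n+L$, then $F(S^{-n'}y)$ and $d_{-n'}/d_{-n}$ are $\F_{-n}$-measurable, so $F^{(n)}$ and $F^{(n')}$ are orthogonal. Bessel's inequality in each residue class mod $L$ bounds both $H^2$ norms by $\sqrt L$. Now (2) follows from Lemma~\ref{l:rational}.

If every $\alpha_F$ vanishes, then $0$ is a multiplier and (1) applies with $\phi=1$. So $\nu$ is cyclotomic in all cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Clearly (1) implies (2). By Lemmas~\ref{l:comm}, \ref{l:realize} and \ref{l:cyclo}, (2) implies (3). Assume (3) and let $x\in\DN P$. As $Q$ is tame, it suffices to prove that
\begin{equation}\label{e:goal}
\sum_{n\le N}\iota'_ne(hD'_nx)=o(N)\qquad(h\in\N).
\end{equation}

Let $\Xi$ be the compact group of homomorphisms $\xi:\Q\to\mathbb R/\Z$, and put $\xi_n(g)=gD_nx$. Any sequence $N\to\infty$ has a subsequence along which the empirical measures of the points $(n/N,S^ny^*,\xi_n)$, $n\le N$, converge. Write the limit as $dt\,d\rho_t$. For almost every $t$, the measure $\rho=\rho_t$ on $Y\times\Xi$ has the following properties.
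\begin{itemize}
\item It is invariant under $(y,\xi)\mapsto(Sy,\xi(d_1\,\cdot))$.
\item Its projection $\nu$ to $Y$ is cyclotomic and satisfies \eqref{e:tight}.
\item $\E(\iota_0e(\xi(h)))=0$ for all $h\in\N$, because $x\in\DN P$.
\end{itemize}
Put $\Theta(h)=\E(\iota'_0e(\xi(h\omega_0)))$. By \eqref{e:tight} the integrand is continuous almost everywhere. So \eqref{e:goal} follows once we show that $\Theta(h)=0$ for all $h\in\N$ and every such $\rho$.

On $\{\iota_0=1\}$ the law of $\xi(1)$ is a multiple of Lebesgue measure. Hence, for $v\in\N$ and Borel sets $T\subset\mathbb R/\Z$,
\begin{equation}\label{e:ac}
\rho\big(\iota_0=1,\ \xi(1/v)\in T\big)\le v|T|.
\end{equation}
By invariance, each $\xi(g)$ with $g\in G$ has an absolutely continuous law on each event $\{\iota_n=1\}$. By \eqref{e:tight}, so does $\xi(\omega_0)$ on $\{\iota'_0=1\}$. Thus $\Theta(h)\to0$ as $h\to\infty$.

Let $W=\phi\zeta_B-\psi\zeta_A$ be $\nu$-deterministic, where $\phi=\sum\phi(m)[m]$ is a cyclotomic product. Fix $h$ and put
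\[
X_n=\sum_{\deg g=n}W(g)\,e(\xi(hg)).
\]
This is a bounded stationary sequence, and $\E X_0=\sum_m\phi(m)\Theta(hm)$. We claim that its Birkhoff limit is almost surely $0$. On $\{A=\emptyset\}$ we have $W=0$ by \eqref{e:tight}. So by invariance it is enough to work on an event $U=\{\iota_0=1,\ \omega_0=\omega\}$, where $\omega\in G_0\cup\{\infty\}$.

On $U$, the series $W_{(0,L]}$ is supported in $v^{-1}G^+$ for some $v\in G^+$ that does not depend on $L$ or $y$. So each shape accounts for $O(L^r)$ of its possible values. Let $M$ be the sum of the absolute values of the coefficients of $\phi$ and $\psi$. For a fixed value of $W_{(0,L]}$, the sum $X_1+\dots+X_L$ is a fixed function of $u=\xi(1/v)$. This function is a signed sum of $M$ sums $\sum_ie(g_iu)$, each with at most $L$ terms, in which every $g_i\in\N$ is a proper divisor of $g_{i+1}$. Under Lebesgue measure the terms of such a sum, taken in reverse order, are martingale differences. By Azuma's inequality, for any $\eta>0$ the function exceeds $\eta L$ in modulus on a set of measure at most $4M\exp(-\eta^2L/(4M^2))$. With \eqref{e:ac} and determinism this gives, for each $\epsilon>0$ and all large $L$,
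\[
\rho\big(U\cap\{|X_1+\dots+X_L|>\eta L\}\big)\le\epsilon+O\big(L^re^{\epsilon L-\eta^2L/(4M^2)}\big).
\]
Letting $L\to\infty$ and then $\epsilon\to0$ proves the claim.

We have shown that $\sum_m\phi(m)\Theta(hm)=0$ for all $h\in\N$. For $m\ge2$, the operator $\Theta(h)\mapsto\Theta(h)-\Theta(mh)$ maps the space of sequences tending to $0$ injectively into itself. As $\phi$ acts by a product of such operators, $\Theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:regular}]
For a regular pair, $y^*$ is generic for a measure $\nu$, and $\nu_t=\nu$ almost everywhere in every local statistic. We may enlarge $G$ to accommodate given $\phi$ and $\psi$. Put $W=\phi\zeta_B-\psi\zeta_A$. The shape of $(\phi\zeta_Q-\psi\zeta_P)_{(n,n+L]}$ is that of $W(S^ny^*)_{(0,L]}$. If $Q\preceq P$, then \eqref{e:tight} shows that $W_{(0,L]}$ is locally constant at $\nu$-almost every point. So the densities in Definition~\ref{d:det} equal the corresponding probabilities, and (1) follows from Theorem~\ref{t:main}.

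The condition in (2) is sufficient by (1). Conversely, let $\DN P=\DN Q$. Then $P$ and $Q$ are commensurable, and by Lemma~\ref{l:realize} there are multipliers $c$ for $(P,Q)$ and $c'$ for $(Q,P)$. Exchanging $P$ and $Q$ preserves the test functions and replaces $(\alpha_F,\beta_F)$ by $[1/\omega(F)]\,(\beta_F,\alpha_F)$. When $\omega(F)=\infty$, all these series vanish by \eqref{e:tight}. Hence $\alpha_F=cc'\alpha_F$ for all $F$.

If every $\alpha_F$ vanishes, then $1$ is a multiplier. Otherwise $cc'=1$. By Lemma~\ref{l:cyclo}(2), the numerator and the denominator of $c$ then both divide cyclotomic products. Their irreducible factors are thus cyclotomic polynomials in monomials $[g]$ with $g\in G^+$. By M\"obius inversion, $c=\pm\psi/\phi$ for cyclotomic products $\phi$ and $\psi$. In both cases Lemma~\ref{l:cyclo}(1) finishes the proof.
\end{proof}

Below we use the fact that, over a finite alphabet, the entropy of an average of invariant measures is the average of their entropies. So $P$ is deterministic exactly when its code has entropy zero under almost every $\nu_t$ in every local statistic, and likewise for $Q$.

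\begin{lem}\label{l:zero}
Suppose that $Q\preceq P$ and that, for almost every $\nu_t$ in every local statistic, $\alpha_F=\beta_F=0$ for all test functions $F$. Then $P$ and $Q$ are deterministic.
\end{lem}

\begin{proof}
As in Lemma~\ref{l:cyclo}, the sets $A$ and $B$ are $\F_0$-measurable. If $B\ne\emptyset$, then by recurrence $B$ is almost surely infinite in both directions, so it determines all the $(\ell'_n,\iota'_n)$. If $B=\emptyset$, then every $\iota'_n$ is $0$ by \eqref{e:tight}. So $(\ell'_n)$ is non-decreasing, and by stationarity it is almost surely constant. The same applies to $A$. Hence $H(y_1\mid\F_0)=0$. By \eqref{e:entropy} and $(*)$, both codes have entropy zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:det} and Theorem~\ref{t:base}]
Let $Q\preceq P$ be tame and deterministic. By \eqref{e:tight}, the shape of $(\zeta_B)_{(0,L]}$ is almost surely a function of $(\ell'_n,\iota'_n)_{1\le n\le L}$. By $(*)$, almost every $\nu_t$ is cyclotomic with $\phi=1$ and $\psi=0$. With Theorem~\ref{t:main}, this proves (1) and the sufficiency in (2).

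Now let $P$ be deterministic and $\DN P\subseteq\DN Q$. Then $Q$ is tame and $Q\preceq P$. Under almost every $\nu_t$ the code of $P$ is determined by its past, so every $\alpha_F$ vanishes. By Lemma~\ref{l:realize} so does every $\beta_F$, and Lemma~\ref{l:zero} shows that $Q$ is deterministic.

Theorem~\ref{t:base} follows by applying (2) to both inclusions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:AP}]
Put $P'=(vp_1,p_2,\dots)$ and $Q'=(up_1,p_2,\dots)$. Statement (2) says that $\DN{P'}\subseteq\DN{Q'}$. As $Q'\preceq P'$, it follows from (1) by Corollary~\ref{c:det}. For the converse, note that $B=(u/v)A$ on the orbit closure of the point $y^*$ of the pair $(P',Q')$. So $\beta_F=[u/v]\alpha_F$. Since $[u/v]\notin\Hol$, a multiplier can exist only if all the $\alpha_F$ and $\beta_F$ vanish. By Lemmas~\ref{l:realize} and~\ref{l:zero}, (2) implies (1).

For $m\in\N$ and a residue $i$ mod $m$, let $Q^{(i)}$ be the basic sequence whose partial products are the $a_n$ with $n\equiv i$. Statement (3) says that $\DN P\subseteq\DN{Q^{(i)}}$ for all $m$ and $i$. List the primes of $Q^{(i)}$ in the order inherited from $P$, so that $\ell'_n=\ell_n$ and $\omega_n=1$. Given $(\ell_n,\iota_n)_{1\le n\le L}$, there are at most $m$ possibilities for $(\zeta_B)_{(0,L]}$. So if $P$ is deterministic, then $\zeta_B$ is $\nu_t$-deterministic for almost every $t$, and Theorem~\ref{t:main} gives (3).

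Finally, assume (3), and suppose that some limit measure of the code of $P$ has entropy $\eta>0$. Let $M=\max p_n$ and choose $m>(\log M)/\eta$. Since $P$ is bounded, the points $y^*$ of the $m$ pairs $(P,Q^{(i)})$ are obtained from one another, apart from finitely many coordinates, by sliding block codes that look only at the present and the past. So their local statistics may be identified, with the same $\F_n$. By Lemma~\ref{l:realize} we find one measure $\nu_t$ of entropy at least $\eta$ that has a multiplier $c_i$ for each pair.

Take $y$ and $\tilde y$ as in \eqref{e:futures}. List the elements of positive degree of $A(y)$ and $A(\tilde y)$ as $g_1<g_2<\cdots$ and $\tilde g_1<\tilde g_2<\cdots$. The common past assigns $g_j$ and $\tilde g_j$ to the same residue $i(j)$, and $i(j+1)=i(j)+1$. Suppose that the lists first differ at $j$. Comparing the coefficients of $[\min(g_j,\tilde g_j)]$ in \eqref{e:futures} shows that the constant term of $c_i$ is $1$ for $i=i(j)$ and $0$ for all other $i$. The $c_i$ are not random. So there is a single residue $i_0$ such that, almost surely, a first difference can occur only where $i(j)=i_0$.

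Given $\F_0$, the list $(g_1,\dots,g_L)$ is therefore determined by the ratios $g_j/g_{j-1}\le M$ with $i(j)=i_0$, where $g_0=1$. This list and the past determine $y_1^L$. Hence
\[
\eta L\le H(y_1^L\mid\F_0)\le(L/m+1)\log M
\]
for all $L$, which contradicts the choice of $m$. So (3) implies (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMperiodic} D. Airey and B. Mance, \emph{Normal equivalencies for eventually periodic basic sequences}, arXiv:1408.6000.

\bibitem{AMunexpected} D. Airey and B. Mance, \emph{Unexpected distribution phenomenon resulting from Cantor series expansions}, arXiv:1403.3026.

\bibitem{AMorders} D. Airey and B. Mance, \emph{Normality of different orders for Cantor series expansions}, Nonlinearity \textbf{30} (2017).

\bibitem{AV} F. Amoroso and E. Viada, \emph{Small points on subvarieties of a torus}, Duke Math. J. \textbf{150} (2009), 407--442.

\bibitem{BCNZ} J. P. Bell, S. Chen, K. D. Nguyen, and U. Zannier, \emph{D-finiteness, rationality, and height III: multivariate P\'olya--Carlson dichotomy}, arXiv:2306.02590.

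\bibitem{Boyd} D. W. Boyd, \emph{Kronecker's theorem and Lehmer's problem for polynomials in several variables}, J. Number Theory \textbf{13} (1981), 116--121.

\bibitem{BMP1} G. Brown, W. Moran, and C. E. M. Pearce, \emph{Riesz products and normal numbers}, J. London Math. Soc. (2) \textbf{32} (1985), 12--18.

\bibitem{BMP2} G. Brown, W. Moran, and C. E. M. Pearce, \emph{Riesz products, Hausdorff dimension and normal numbers}, Math. Proc. Cambridge Philos. Soc. \textbf{101} (1987), 529--540.

\bibitem{DCantor} D. G. Cantor, \emph{Power series with integral coefficients}, Bull. Amer. Math. Soc. \textbf{69} (1963), 362--366.

\bibitem{Cassels} J. W. S. Cassels, \emph{On a problem of Steinhaus about normal numbers}, Colloq. Math. \textbf{7} (1959), 95--101.

\bibitem{DEL} H. Davenport, P. Erd\H os, and W. J. LeVeque, \emph{On Weyl's criterion for uniform distribution}, Michigan Math. J. \textbf{10} (1963), 311--314.

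\bibitem{FM} S. Farhangi and B. Mance, \emph{The theory of normality for dynamically generated Cantor series expansions}, arXiv:2512.01239.

\bibitem{Kamae} T. Kamae, \emph{Subsequences of normal sequences}, Israel J. Math. \textbf{16} (1973), 121--149.

\bibitem{Lyons} R. Lyons, \emph{Strong laws of large numbers for weakly correlated random variables}, Michigan Math. J. \textbf{35} (1988), 353--359.

\bibitem{Pollington} A. D. Pollington, \emph{The Hausdorff dimension of a set of normal numbers}, Pacific J. Math. \textbf{95} (1981), 193--204.

\bibitem{PS} I. I. Pyatetskii-Shapiro, \emph{On the laws of distribution of the fractional parts of an exponential function}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{15} (1951), 47--52.

\bibitem{Salem} R. Salem, \emph{Power series with integral coefficients}, Duke Math. J. \textbf{12} (1945), 153--172.

\bibitem{Schmidt} W. M. Schmidt, \emph{On normal numbers}, Pacific J. Math. \textbf{10} (1960), 661--672.

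\bibitem{SS} H. G. Senge and E. G. Straus, \emph{PV-numbers and sets of multiplicity}, Period. Math. Hungar. \textbf{3} (1973), 93--100.

\bibitem{Wall} D. D. Wall, \emph{Normal numbers}, Ph.D. thesis, University of California, Berkeley, 1949.

\bibitem{Weiss} B. Weiss, \emph{Normal sequences as collectives}, Proc. Symp. on Topological Dynamics and Ergodic Theory, University of Kentucky, 1971.

\bibitem{Yu} T. Yu, \emph{A multivariate version of Polya--Carlson theorem}, arXiv:2312.00428.

\end{thebibliography}

\end{document}
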